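\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\tran}{^{\mathsf T}}
\newcommand{\IE}{\mathbb E}
\newcommand{\IP}{\mathbb P}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\sF}{\mathcal F}
\newcommand{\sB}{\mathcal B}
\newcommand{\sH}{\mathcal H}
\newcommand{\sT}{\mathcal T}
\newcommand{\OP}{O_{\IP}}
\newcommand{\oP}{o_{\IP}}
\DeclareMathOperator{\osc}{osc}

\title{Simultaneous confidence bands for time-varying models:\\
a short martingale proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

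\begin{document}
\maketitle

\begin{abstract}
Karmakar, Richter and Wu stated a Gumbel limit for the maximal deviation of
local linear quasi-likelihood estimators in time-varying autoregressive and
GARCH models. We give a short proof that treats both model classes together.
The score is embedded in a continuous martingale, whose increments become
exactly Gaussian after a small independent perturbation. No strong invariance
principle, Nagaev-type inequality or chaining argument is used. We also show
that the original statement needs a correction. With $q$ innovation moments, it
is true when its bandwidth exponent is at most $1-4/q$ and false otherwise. Our
proof covers the whole valid range, including the endpoint.
\end{abstract}

\noindent\textit{Keywords:} Time-varying GARCH, simultaneous confidence band,
Bahadur representation, martingale embedding, Gaussian approximation.

\section{Introduction}

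The coefficients of a time series model often drift when the series is observed
for a long time. To decide whether a coefficient curve is constant, or has some
other prescribed shape, one needs a band that covers the entire curve with a
given probability. Since Bickel and Rosenblatt \cite{BR}, such simultaneous
confidence bands (SCBs) have usually been obtained in three steps: linearize the
estimator, replace the linear term by a Gaussian process, and apply Gaussian
extreme value theory.

For regression with time-varying coefficients this was done by Zhou and Wu
\cite{ZhouWu}. For conditionally heteroscedastic models, pointwise theory is due
to Dahlhaus and Subba Rao \cite{DSR} in the ARCH case and to Rohan and
Ramanathan \cite{RR} in the GARCH case. Karmakar, Richter and Wu
\cite[Theorem 3.3]{KRW} gave SCBs for local linear estimators in a class of
nonlinear autoregressions and in tvGARCH models. Their theorem is the subject of
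this paper. Gao, Peng, Wu and Yan \cite{GPWY} later gave a multivariate version,
also in the framework of functional dependence measures.

The proof in \cite{KRW} treats the score as a general weakly dependent sequence.
It rests on the strong invariance principle of Wu and Zhou \cite{WuZhou}, and on
the high-dimensional Nagaev-type inequality of Zhang and Wu \cite{ZhangWu}
combined with chaining. The two model classes require parallel series of lemmas.
However, the score has more structure than this argument uses. In the tvARCH(1)
model $Y_i=\sigma_i\zeta_i$, $\sigma_i^2=\alpha_0(i/n)+\alpha_1(i/n)Y_{i-1}^2$,
for instance, it equals
\[
  \frac{(1,Y_{i-1}^2)\tran}{2\sigma_i^2}\,(1-\zeta_i^2),
\]
a predictable vector times a centered innovation. In \cite{KRW} this martingale
property serves only to simplify a covariance matrix.

Our first contribution is a proof built on it, with three simplifications.
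\begin{itemize}
\item \emph{Gaussian approximation.} We generate the innovations from a Brownian
motion, so that the partial sums of the score lie on a continuous martingale.
Adding independent noise to make up the missing quadratic variation in each short
block gives exactly independent Gaussian vectors. This follows from one
characteristic function computation (Lemma \ref{lem:coupling}).
\item \emph{Linearization.} We expand the $i$th summand around $\theta(i/n)$.
The resulting random coefficients depend neither on the point of estimation nor
on the estimator, so Doob's inequality and summation by parts give all the
uniform rates needed in this step.
\item \emph{Model properties.} One contraction lemma and one function class serve
both models.
\end{itemize}
Apart from textbook probability, the only result we import is the classical limit
law for the maximal norm of a stationary Gaussian process, which \cite{KRW}
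import as well. We do not treat the abstract setting of their appendix, in which
the score need not be a martingale difference.

Our second contribution is a correction. The theorem in \cite{KRW} allows
bandwidths down to about $n^{-\alpha_{exp}}$ for any $\alpha_{exp}<1/2$, however
heavy the admissible tails of the innovations are. In that generality it is
false, since a single large innovation can determine the maximal deviation. If
$q$ moments are assumed, the statement is true for $\alpha_{exp}\le 1-4/q$
(Theorem \ref{th:scb}) and false for every larger admissible exponent
(Proposition \ref{prop:nec}). For $q\ge8$ this is no restriction.

Several of our ideas come from elsewhere. Embedding scalar martingales in
Brownian motion goes back to Strassen \cite{Strassen}. Eldan, Mikulincer and Zhai
\cite{EMZ} derive multivariate central limit theorems from the concentration of
the quadratic variation of an embedding martingale. Completing a random variance
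with independent noise is a known device in martingale limit theory; see
Bolthausen \cite{Bolt}, Belloni and Oliveira \cite{BO}, and Cattaneo, Masini and
Underwood \cite{CMU}. We apply it block by block in continuous time, where it
leaves no Lindeberg error. Lemma \ref{lem:stab} uses backward iteration as in
\cite{WuShao,DRW}. The function class in Lemma \ref{lem:class} is adapted from
\cite{KRW}, and its bound for the GARCH volatility is of the type used by Francq
and Zako\"ian \cite{FZ}. Lemma \ref{lem:avg} uses the martingale decomposition of
McLeish \cite{McL}.

Section \ref{sec:model} describes the models, the estimator and the assumptions.
Section \ref{sec:main} states a Bahadur representation, the SCB theorem and the
necessity of the moment condition. Appendix \ref{sec:tools} contains four tools,
and Appendix \ref{sec:proofs} deduces the main results from them.

\section{Model assumptions and estimator}\label{sec:model}

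\subsection{The models}

Let $\zeta_i$, $i\in\IZ$, be i.i.d., let $\sF_i=\sigma(\zeta_j:j\le i)$, and let
$\theta:[0,1]\to\Theta\subset\IR^d$ be the unknown curve. Write
$X_i=(Y_{i-1},Y_{i-2},\ldots)$. We observe $Y_1,\ldots,Y_n$ from one of the two
models of \cite{KRW}.
\begin{itemize}
\item Case 1: nonlinear autoregression. Here
$\theta=(\alpha_1,\ldots,\alpha_m,\beta_0,\ldots,\beta_l)\tran$ and
\[
 Y_i=\mu(X_i,\theta(i/n))+\sigma(X_i,\theta(i/n))\zeta_i,\qquad
 \mu=\sum_{j=1}^m\alpha_jf_j,\qquad \sigma^2=\sum_{j=0}^l\beta_j\nu_j,
\]
where $f_j(x)$ and $\nu_j(x)\ge0$ are known functions of $x_1,\ldots,x_p$.
\item Case 2: tvGARCH. Here
$\theta=(\alpha_0,\ldots,\alpha_m,\beta_1,\ldots,\beta_l)\tran$ and
\[
 Y_i=\sigma_i^2\zeta_i^2,\qquad
 \sigma_i^2=\alpha_0(i/n)+\sum_{j=1}^m\alpha_j(i/n)Y_{i-j}
 +\sum_{j=1}^l\beta_j(i/n)\sigma_{i-j}^2 .
\]
We put $\mu\equiv0$. Solving the volatility recursion with a fixed parameter
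gives
\begin{equation}\label{eq:archinf}
 \sigma(x,\theta)^2=\frac{\alpha_0}{1-\sum_j\beta_j}+\sum_{j\ge1}\psi_j(\theta)x_j,
 \qquad
 \sum_{j\ge1}\psi_j(\theta)u^j=\frac{\sum_{j=1}^m\alpha_ju^j}{1-\sum_{j=1}^l\beta_ju^j}.
\end{equation}
\end{itemize}
For $i\le0$ the parameter is frozen at $\theta(0)$, as in the proofs of
\cite{KRW}. The stationary solution with constant parameter $\theta(t)$ is
denoted by $\tilde Y_i(t)$. We put
$\tilde Z_i(t)=(\tilde Y_i(t),\tilde Y_{i-1}(t),\ldots)$ and
$Z_i^c=(Y_i,\ldots,Y_1,0,0,\ldots)$.

\subsection{The estimator}

For $z=(y,x)$ let $v=\sigma(x,\theta)^2$. Let $S=(y-\mu(x,\theta))^2$ in Case 1
and $S=y$ in Case 2. The negative Gaussian quasi-log-likelihood is
\[
 \ell(z,\theta)=\tfrac12\,(S/v+\log v).
\]
Given a kernel $K$ and a bandwidth $b=b_n$, we abbreviate
\[
 u_i=\frac{i/n-t}{b},\qquad K_i=\frac{K(u_i)}{nb},\qquad t\in\sT_n=[b,1-b].
\]
The local linear estimator $(\hat\theta(t),\hat\theta'(t))$ is any minimizer of
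\[
 L_n(t,\theta,\theta')=\sum_{i=1}^nK_i\,\ell(Z_i^c,\theta+bu_i\theta')
\]
over $\Theta\times\Theta'$, where $\Theta'=[-R,R]^d$. Our bounds do not depend on
which minimizer is chosen. With $\nabla$ denoting differentiation in $\theta$,
define
\[
 V(t)=\IE\nabla^2\ell(\tilde Z_0(t),\theta(t)),\qquad
 \Lambda(t)=\sum_{j\in\IZ}\IE\big[\nabla\ell(\tilde Z_0(t),\theta(t))\,
 \nabla\ell(\tilde Z_j(t),\theta(t))\tran\big].
\]

\subsection{Assumptions}

We write $|\cdot|$ for the Euclidean norm and its operator norm, and
$\|X\|_r=(\IE|X|^r)^{1/r}$. Throughout the paper, Assumption \ref{ass:both} is in
force together with Assumption \ref{ass:1} or \ref{ass:2}.

\begin{assumption}[Both cases]\label{ass:both}\leavevmode
\begin{enumerate}
\item[(i)] $\IE\zeta_0=0$, $\IE\zeta_0^2=1$ and $\IE|\zeta_0|^q<\infty$ for some
$q>4$.
\item[(ii)] $\Theta$ is compact, and $\theta(\cdot)$ is a $C^3$ curve in its
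interior.
\item[(iii)] $K$ is nonnegative, symmetric, $C^1$ on $[-1,1]$ and zero elsewhere.
\item[(iv)] $\int K=1$ and $K(\pm1)=0$. For all $t\in[0,1]$, $\theta'(t)\in\Theta'$
and $V(t)$ is invertible.
\end{enumerate}
\end{assumption}

\begin{assumption}[Case 1]\label{ass:1}
We have $\inf\nu_0>0$, and there are constants $a_{jk},a'_{jk}\ge0$ with
\[
 |f_j(x)-f_j(x')|\le\sum_{k=1}^pa_{jk}|x_k-x_k'|,\qquad
 \big|\sqrt{\nu_j(x)}-\sqrt{\nu_j(x')}\big|\le\sum_{k=1}^pa'_{jk}|x_k-x_k'| .
\]
Every $\theta\in\Theta$ has all $\beta_j>0$ and satisfies
$\sum_{k=1}^p\big(\sum_j|\alpha_j|a_{jk}+\|\zeta_0\|_4\sum_j\sqrt{\beta_j}\,a'_{jk}\big)<1$.
\end{assumption}

In Case 2 the state
$P_i=(Y_i,\ldots,Y_{i-m+1},\sigma_i^2,\ldots,\sigma^2_{i-l+1})\tran$ is an affine
function of $P_{i-1}$. Let $M_i(\theta)$ be the matrix of its linear part. Row
$m+1$ of this matrix is $(\alpha_1,\ldots,\alpha_m,\beta_1,\ldots,\beta_l)$, row
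$1$ is $\zeta_i^2$ times that vector, and the other rows shift coordinates.

\begin{assumption}[Case 2]\label{ass:2}
Every $\theta\in\Theta$ has positive coordinates, and
$\IE[M_0(\theta)\otimes M_0(\theta)]$ has spectral radius less than one.
\end{assumption}

Part (iv) of Assumption \ref{ass:both} records conventions that are implicit in
\cite{KRW}. Their limit constants are those of a continuous kernel of mass one,
their proof uses the true slope as a point of $\Theta'$, and their statement
contains $V(t)^{-1}$. In Case 1, invertibility of $V(t)$ is equivalent to their
linear independence condition, by Lemma \ref{lem:score} below.

All our other conditions follow from \cite[Assumptions 2.1 and 2.2]{KRW}. In
their notation, $q=(2+a)M$ with $M\in\{2,3\}$ in Case 1, and $q=4+a$ in Case 2.
Our conditions are slightly weaker: they use $\|\zeta_0\|_{2M}$ in place of
$\|\zeta_0\|_4$, and they impose the spectral condition on all pairs of
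parameters.

\section{Main results}\label{sec:main}

Put $\mu_{K,j}=\int u^jK(u)\,du$ and $\sigma_{K,0}^2=\int K(u)^2du$. We first
record the form of the score $h_i=\nabla\ell(\tilde Z_i(i/n),\theta(i/n))$. Let
\[
 \xi_i=(\zeta_i,\zeta_i^2-1)\tran,\qquad \Omega=\IE[\xi_0\xi_0\tran],\qquad
 D(z,\theta)=\Big(\frac{\nabla\mu}{\sigma},\ \frac{\nabla v}{2v}\Big)\in\IR^{d\times2}.
\]

\begin{lemma}\label{lem:score}
We have $h_i=-D_i\xi_i$, where $D_i=D(\tilde Z_i(i/n),\theta(i/n))$ is
$\sF_{i-1}$-measurable and bounded in $L^4$. Moreover, with all functions
evaluated at $(\tilde Z_0(t),\theta(t))$,
\begin{equation}\label{eq:VL}
 V(t)=\IE\Big[\frac{\nabla\mu\nabla\mu\tran}{v}+\frac{\nabla v\nabla v\tran}{2v^2}\Big],
 \qquad \Lambda(t)=\IE[D\Omega D\tran],
\end{equation}
and both matrices are Lipschitz in $t$.
\end{lemma}

\subsection{A weak Bahadur representation}

For a function $f$ on $\sT_n$ let $\|f\|_{\sT}=\sup_{t\in\sT_n}|f(t)|$. The
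centered estimation error and the smoothed score are
\[
 \Delta(t)=\hat\theta(t)-\theta(t)-\tfrac12b^2\mu_{K,2}\theta''(t),\qquad
 U(t)=\sum_{i=1}^nK_ih_i .
\]

\begin{theorem}[Weak Bahadur representation]\label{th:bahadur}
Let $b\to0$ and $nb^2\to\infty$. Put $\omega_n=(nb^2)^{-1/2}$ and
$\varepsilon_n=b+\omega_n$. Then
\[
 \|V\Delta+U\|_{\sT}\le\OP(\varepsilon_n)\min\{\|\Delta\|_{\sT},\|U\|_{\sT}\}
 +\OP(n^{-1/2}+b^3).
\]
\end{theorem}

\subsection{Simultaneous confidence bands}

Let $C$ be a fixed $d\times s$ matrix of rank $s$, and let $\Sigma_C(t)$ be the
symmetric square root of $C\tran V(t)^{-1}\Lambda(t)V(t)^{-1}C$. As in
\cite{KRW}, the following statement presupposes that $\Sigma_C(t)$ is invertible
on $[0,1]$.

\begin{theorem}[Simultaneous confidence bands]\label{th:scb}
Suppose that, for some $\alpha_{exp}<1/2$ with $\alpha_{exp}\le1-4/q$,
\begin{equation}\label{eq:bw}
 \frac{\log^4n}{b\,n^{\alpha_{exp}}}\to0,\qquad nb^7\log n\to0 .
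\end{equation}
Put $T=1/b$. Then for every $u\in\IR$,
\begin{equation}\label{eq:scb}
 \IP\Big(\frac{\sqrt{nb}}{\sigma_{K,0}}\sup_{t\in\sT_n}\big|\Sigma_C(t)^{-1}C\tran\Delta(t)\big|
 -B_K(T)\le\frac{u}{\sqrt{2\log T}}\Big)\to\exp(-2e^{-u}),
\end{equation}
where
\begin{equation}\label{eq:BK}
 B_K(T)=\sqrt{2\log T}+\frac{\log C_K+\frac{s-1}{2}\log\log T-\log2}{\sqrt{2\log T}},
 \qquad
 C_K=\frac{\big\{\int|K'|^2/(\pi\sigma_{K,0}^2)\big\}^{1/2}}{\Gamma(s/2)} .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 3.3]{KRW} with the added condition
$\alpha_{exp}\le1-4/q$. Bandwidths of order $n^{-1/5}$ are covered when $q>5$,
and all bandwidths allowed in \cite{KRW} are covered when $q\ge8$.
\end{remark}

\subsection{Necessity of the moment condition}

\begin{proposition}\label{prop:nec}
In either model, let $b=n^{-\alpha}$ with $1/7<\alpha<1/2$. If \eqref{eq:scb}
holds for $C=I_d$, then $\zeta_0$ has finite absolute moments of all positive
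orders less than $4/(1-\alpha)$.
\end{proposition}

Conditions \eqref{eq:bw} force $\alpha_{exp}>1/7$. Suppose that also
$\alpha_{exp}>1-4/q$, and choose $\alpha$ with
$\max\{1/7,1-4/q\}<\alpha<\alpha_{exp}$. Let $\zeta_0$ be a standardized Student
variable whose degrees of freedom lie strictly between $q$ and $4/(1-\alpha)$.
Take the model $Y_i=\alpha_1+\sqrt{\beta_0}\,\zeta_i$ with constant parameters,
or a GARCH(1,1) model with small constant $\alpha_1,\beta_1$. The matrices $V$ and
$\Lambda$ are invertible, by \eqref{eq:VL} and, for GARCH, by \cite{FZ}. With
$b=n^{-\alpha}$, all hypotheses of \cite[Theorem 3.3]{KRW} hold, but
\eqref{eq:scb} fails for $C=I_d$. For example, it fails for $b=n^{-1/5}$ and
$4.5$ degrees of freedom.

\begin{remark}
The gap in the original proof is the form in which the strong approximation is
quoted in \cite[Theorem B.2]{KRW}. The error stated there approaches $n^{1/4}$
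under $2+\varsigma$ moments, for any $\varsigma>0$. When $\varsigma<2$, a single
summand can be of larger order than this.
\end{remark}

\appendix

\section{Technical tools}\label{sec:tools}

From now on $n$ is large, $b\to0$ and $nb^2\to\infty$. The letter $c$ denotes
constants that do not depend on $n,i,t$. All $\OP$ and $\oP$ terms are uniform in
$t\in\sT_n$.

\subsection{Stability of the recursions}

Let $r_0=4$ in Case 1 and $r_0=2$ in Case 2. Let $\tilde Y_i^{[j]}(t)$ be the
value at time $i$ of the recursion with parameter $\theta(t)$ started from zero
at time $i-j$. It is independent of $\sF_{i-j}$.

\begin{lemma}\label{lem:stab}
There are $r>r_0$ and $\rho\in(0,1)$ such that the recursions have
$\sF_i$-measurable solutions $Y_i$ and $\tilde Y_i(t)$, bounded in $L^r$, with
\begin{gather*}
 \|\tilde Y_i(t)-\tilde Y_i^{[j]}(t)\|_r\le c\rho^j,\qquad
 \|\tilde Y_i(t)-\tilde Y_i(t')\|_r\le c|t-t'|,\\
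 \|Y_i-\tilde Y_i(t)\|_r\le c(|i/n-t|+1/n)\qquad(1\le i\le n).
\end{gather*}
In Case 2, moreover, $\sum_j\beta_j<1$ on $\Theta$.
\end{lemma}

\begin{proof}
In Case 1 let $P_i=(Y_i,\ldots,Y_{i-p+1})\tran$, and let $M_i(\theta)$ be the
companion matrix whose first row has entries
$\sum_j|\alpha_j|a_{jk}+|\zeta_i|\sum_j\sqrt{\beta_j}\,a'_{jk}$. In both cases the
state follows a recursion $P_i=F(P_{i-1},\theta,\zeta_i)$ such that, with absolute
values taken coordinatewise,
\begin{equation}\label{eq:lipF}
 \mathrm{abs}\{F(P,\theta,\zeta_i)-F(P',\theta,\zeta_i)\}\le M_i(\theta)\,\mathrm{abs}(P-P').
\end{equation}
Also, $F(P,\cdot,\zeta)$ is Lipschitz on $\Theta$ with constant
$c(1+|P|)(1+|\zeta|^{4/r_0})$.

For fixed $\theta\in\Theta$, the product $\Pi_k=M_k(\theta)\cdots M_1(\theta)$
tends to zero in $L^{r_0}$. In Case 1, Minkowski's inequality and independence
bound the $L^4$ norms of its entries by the entries of the $k$th power of a
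nonnegative companion matrix with first row sum below one. In Case 2,
$\IE[\Pi_k\otimes\Pi_k]=(\IE[M_0\otimes M_0])^k\to0$. In Case 2 it follows that
$\sum_j\beta_j<1$, since otherwise the last $l$ coordinates of
$\Pi_k(1,\ldots,1)\tran$ would all remain at least one.

By independence, $\|\Pi_{jk}\|_{r_0}\le\|\Pi_k\|_{r_0}^j$. Compactness therefore
gives a single $k$ with $\|\Pi_k\|_{r_0}\le1/4$ on $\Theta$. By uniform
continuity, there are $r\in(r_0,qr_0/4)$ and $\eta_0>0$ such that
$\|M_k(\vartheta_k)\cdots M_1(\vartheta_1)\|_r\le1/2$ for every path
$(\vartheta_i)$ in $\Theta$ with steps at most $\eta_0$. Along such a path,
independence gives, for some $\rho<1$,
\begin{equation}\label{eq:prod}
 \|M_i(\vartheta_i)\cdots M_{i-j+1}(\vartheta_{i-j+1})\|_r\le c\rho^j .
\end{equation}

By \eqref{eq:lipF} and \eqref{eq:prod}, starting from zero at time $i-j-1$ instead
of $i-j$ changes the state at time $i$ by at most $c\rho^j$ in $L^r$. Letting
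$j\to\infty$ constructs the solution and proves the first bound. Now let $P,P'$ be
the solutions for two such paths $\vartheta,\vartheta'$. The difference
$F(P'_{i-1},\vartheta_i,\zeta_i)-F(P'_{i-1},\vartheta_i',\zeta_i)$ is
$\sF_i$-measurable and has $L^r$ norm at most $c|\vartheta_i-\vartheta_i'|$.
Iterating \eqref{eq:lipF} and using \eqref{eq:prod} gives
\[
 \|P_i-P_i'\|_r\le c\sum_{j\ge0}\rho^j|\vartheta_{i-j}-\vartheta'_{i-j}| .
\]
Apply this to constant paths and to $\vartheta_i=\theta(\max\{i/n,0\})$ to get the
other two bounds.
\end{proof}

\subsection{One function class for both models}

Fix a compact convex neighborhood $\Theta^+$ of $\Theta$ on which the $\beta_j$
are positive. In Case 2 we also require there that the $\alpha_j$ are positive and
that $\sum_j\beta_j<1$. Fix $\lambda\in(0,1)$, in Case 2 so close to one that
$\sum_j\beta_j\lambda^{-2j}<1$ on $\Theta^+$. For a sequence $z=(z_0,z_1,\ldots)$,
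nonnegative in Case 2, put $|z|_\lambda=\sum_j\lambda^j|z_j|$ and
$w(z)=1+|z|_\lambda$.

Let $\sH_\kappa$ be the space of scalar, vector or matrix functions $g$ such that,
for all $\theta,\theta'\in\Theta^+$ and all $z,z'$ of finite norm,
\[
 |g(z,\theta)|\le c\,w(z)^\kappa,\qquad
 |g(z,\theta)-g(z',\theta')|\le c\,(|z-z'|_\lambda+|\theta-\theta'|)\,(w(z)+w(z'))^\kappa .
\]
These spaces increase with $\kappa$, and
$\sH_\kappa\cdot\sH_{\kappa'}\subset\sH_{\kappa+\kappa'}$. From now on let
$\kappa=2$ in Case 1, and fix $\kappa\in(1,r/2)$ in Case 2. In both cases
$\kappa+1<2\kappa<r$.

\begin{lemma}\label{lem:class}
The functions $\ell$, $\nabla\ell$, $\nabla^2\ell$ and $w^\kappa$ belong to
$\sH_\kappa$, and $D$ belongs to $\sH_{\kappa/2}$.
\end{lemma}

\begin{proof}
The claim for $w^\kappa$ is the mean value theorem. Note that $v$ is bounded away
from zero. With $\phi_k=\nabla^kv/v$ we have
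\begin{equation}\label{eq:diff}
 \nabla\log v=\phi_1,\qquad\nabla(1/v)=-\phi_1/v,\qquad
 \nabla\phi_k=\phi_{k+1}-\phi_k\otimes\phi_1 .
\end{equation}
So each term of $\nabla\ell$ and $\nabla^2\ell$ is a product of factors
$1/v,\phi_1,\phi_2$ and at most one of $S,\nabla S,\nabla^2S$.

\emph{Case 1.} Here $y,\mu,\nabla\mu\in\sH_1$, so
$S,\nabla S,\nabla^2S\in\sH_2$. Let $f=1$ or $f=\sqrt{\nu_j}$. Then $f/\sigma$ is
bounded, and both $f$ and $\sigma$ are Lipschitz in $x$. The inequality
\begin{equation}\label{eq:ratio}
 \Big|\frac{f(x)}{\sigma(x)}-\frac{f(x')}{\sigma(x')}\Big|
 \le\frac{|f(x)-f(x')|}{\sigma(x)}
 +\Big|\frac{f(x')}{\sigma(x')}\Big|\,\frac{|\sigma(x)-\sigma(x')|}{\sigma(x)}
\end{equation}
shows that $f/\sigma$ is Lipschitz in $x$. Its gradient $-(f/\sigma)\phi_1/2$ is
bounded, because the nonzero entries of $\phi_1$ are $\nu_j/v\le1/\beta_j$. Hence
$1/\sigma,1/v,\phi_1\in\sH_0$. Also $\phi_2=0$ and $\log v\in\sH_1$. The product
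rule gives the claim.

\emph{Case 2.} Here $S\in\sH_1$ and $\nabla S=0$. Taking $u=\lambda^{-2}$ in
\eqref{eq:archinf} gives $\psi_j\le c\lambda^{2j}$. Each $\psi_j$ is a polynomial
in $\theta$ of degree at most $j$ with nonnegative coefficients, and the
coordinates of $\theta$ are bounded away from zero. Hence
$|\nabla^k\psi_j|\le cj^k\psi_j$ for $k\le3$. The weights $\psi_jx_j/v$ sum to at
most one, so Jensen's inequality gives, for every $\iota\in(0,1)$,
\[
 \Big(\sum_jj^k\frac{\psi_jx_j}{v}\Big)^{1/\iota}
 \le\sum_jj^{k/\iota}\frac{\psi_jx_j}{v}\le c_\iota\,w(z).
\]
Thus $|\phi_k|\le c_\iota w^\iota$ for $k\le3$. The functions $v$ and $\nabla^kv$
are Lipschitz for $|\cdot|_\lambda$. Use \eqref{eq:ratio} with $\nabla^kv,v$ in
place of $f,\sigma$ for the dependence on $z$, and \eqref{eq:diff} for the
dependence on $\theta$. This shows that $1/v,\phi_1,\phi_2\in\sH_\iota$ for every
$\iota>0$, and that $\log v\in\sH_1$. The product rule with small $\iota$ gives
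the claim.
\end{proof}

\subsection{Local averages}

We will repeatedly use summation by parts, in the form
\begin{equation}\label{eq:abel}
 \Big|\sum_{i=1}^na_iy_i\Big|\le\Big(|a_n|+\sum_{i<n}|a_{i+1}-a_i|\Big)
 \max_{k\le n}\Big|\sum_{i\le k}y_i\Big| .
\end{equation}
For $a_i=K_iu_i^j$ with fixed $j$, the first factor on the right is $O(1/(nb))$.

\begin{lemma}\label{lem:avg}
Let $g\in\sH_\kappa$. Then $\IE g(\tilde Z_0(t),\theta)$ is Lipschitz in
$(t,\theta)$. For a Lipschitz curve $\vartheta:[0,1]\to\Theta$, put
$g_i=g(Z_i^c,\vartheta(i/n))$, $\tilde g_i=g(\tilde Z_i(i/n),\vartheta(i/n))$ and
$\bar g(t)=\IE g(\tilde Z_0(t),\vartheta(t))$. Then
\begin{gather}
 \sum_{i=1}^n|g_i-\tilde g_i|=\OP(1),\qquad
 \max_{k\le n}\Big|\sum_{i\le k}\{\tilde g_i-\bar g(i/n)\}\Big|=\OP(\sqrt n),
 \label{eq:partial}\\
 \sum_{i=1}^nK_iu_i^jg_i=\mu_{K,j}\,\bar g(t)+\OP(\varepsilon_n),\qquad j=0,1,2,3 .
 \label{eq:local}
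\end{gather}
\end{lemma}

\begin{proof}
Let $Z,Z'$ have coordinates bounded in $L^r$. Since $\kappa+1<r$, H\"older's
inequality gives
\begin{equation}\label{eq:holder}
 \IE|g(Z,\theta)-g(Z',\theta')|\le c\big(\big\|\,|Z-Z'|_\lambda\big\|_r+|\theta-\theta'|\big).
\end{equation}
With Lemma \ref{lem:stab}, this proves the Lipschitz property. It also gives
$\IE|g_i-\tilde g_i|\le c(1/n+\lambda^i)$, and hence the first part of
\eqref{eq:partial}.

Let $\tilde g_i^{[j]}$ be $\tilde g_i$ computed from the recursion started from
zero at time $i-j$, with all earlier values set to zero. By \eqref{eq:holder} and
Lemma \ref{lem:stab},
$\|\tilde g_i-\tilde g_i^{[j]}\|_1\le c\sum_{k\ge0}\lambda^k\rho^{\max(j-k,0)}$,
which decays geometrically in $j$. Both variables are bounded in $L^{r/\kappa}$
with $r/\kappa>2$, so by interpolation their $L^2$ distance also decays
geometrically. Since $\tilde g_i^{[j]}$ is independent of $\sF_{i-j}$, there is
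$\rho_1<1$ with
$\|\IE[\tilde g_i|\sF_{i-j}]-\IE\tilde g_i\|_2\le c\rho_1^j$. Therefore
\[
 \tilde g_i-\bar g(i/n)=\sum_{j\ge0}\big(\IE[\tilde g_i|\sF_{i-j}]-\IE[\tilde g_i|\sF_{i-j-1}]\big).
\]
For fixed $j$, the summands are martingale differences in $i$. By Doob's
inequality, their maximal partial sum has $L^2$ norm at most $c\rho_1^j\sqrt n$.
Summing over $j$ proves the second part of \eqref{eq:partial}.

By \eqref{eq:abel} and \eqref{eq:partial}, replacing $g_i$ by $\bar g(i/n)$ in
\eqref{eq:local} costs $\OP(\sqrt n/(nb))=\OP(\omega_n)$. Replacing
$\bar g(i/n)$ by $\bar g(t)$ costs $O(b)$. Finally,
$\sum_iK_iu_i^j=\mu_{K,j}+O(1/(nb))$.
\end{proof}

\subsection{Coupling a continuous martingale with Brownian motion}

For a function $f$ on $[0,T]$ let
$\osc_\eta f=\sup_{|\tau-\tau'|\le\eta}|f_\tau-f_{\tau'}|$. We write
$\langle N\rangle$ for the matrix of quadratic covariations of a martingale $N$.
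The facts about continuous martingales used here and in Appendix \ref{sec:proofs}
can be found in \cite[Chapters IV and V]{RY}.

\begin{lemma}\label{lem:coupling}
For each $n$, let $N$ be a continuous $\IR^s$-valued martingale on $[0,T]$ with
$N_0=0$, where $1\le T=T_n\le n$.
\begin{enumerate}
\item[(i)] If $1/n\le\eta=\eta_n\le1$ and
$\IP(\osc_\eta\langle N\rangle\le c\eta)\to1$, then
$\osc_\eta N=\OP(\sqrt{\eta\log n})$.
\item[(ii)] If $\sup_\tau|\langle N\rangle_\tau-\tau I_s|=\oP(\log^{-4}n)$, then
an extension of the probability space carries a standard $s$-dimensional Brownian
motion $W$ with $\osc_1(N-W)=\oP(\log^{-1/2}n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) A real continuous martingale $X$ starting at zero satisfies the exponential
inequality $\IP(\sup|X|\ge x,\ \sup\langle X\rangle\le y)\le2e^{-x^2/(2y)}$. Cover
$[0,T]$ by at most $n^2$ consecutive intervals of length $\eta$. Apply the
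inequality to each coordinate on each interval, with $y=c\eta$ and
$x^2=6y\log n$, and take a union bound.

(ii) Choose a deterministic $\eta\ge1/n$ with $\eta=o(\log^{-2}n)$ such that the
event $E=\{\sup_\tau|\langle N\rangle_\tau-\tau I_s|<\eta^2\}$ has probability
tending to one. Enlarging $\eta$ by a factor of at most two, we may assume that
$T/\eta$ is an integer. Stop $N$ when $|\langle N\rangle_\tau-\tau I_s|$ first
reaches $\eta^2$. This does not change $N$ on $E$.

Let $d_j$ and $Q_j$ be the increments of $N$ and $\langle N\rangle$ over
$[(j-1)\eta,j\eta]$. The matrix $H_j=(\eta+2\eta^2)I_s-Q_j$ is always positive
semidefinite, and $|H_j|\le4\eta^2$ on $E$. Take independent standard normal
vectors $\gamma_j$, independent of $N$, and put
\[
 \Xi_j=d_j+H_j^{1/2}\gamma_j .
\]
For deterministic vectors $a_j$, the sum $\sum_ja_j\tran d_j$ is the terminal
value of a continuous martingale $X$ with bounded quadratic variation
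$\langle X\rangle_T=\sum_ja_j\tran Q_ja_j$. So
$\exp(\mathrm iX+\frac12\langle X\rangle)$ is a bounded martingale with mean one.
Integrating out the $\gamma_j$ first, we obtain
\[
 \IE\exp\Big(\mathrm i\sum_ja_j\tran\Xi_j\Big)
 =e^{-\frac12(\eta+2\eta^2)\sum_j|a_j|^2}\,
 \IE\exp\big(\mathrm iX_T+\tfrac12\langle X\rangle_T\big)
 =e^{-\frac12(\eta+2\eta^2)\sum_j|a_j|^2}.
\]
Thus the $\Xi_j$ are independent centered normal vectors with covariance
$(\eta+2\eta^2)I_s$. Interpolating with independent Brownian bridges gives a
standard Brownian motion $W$ with
$\Xi_j=\sqrt{1+2\eta}\,(W_{j\eta}-W_{(j-1)\eta})$. At the grid points,
\[
 N_{k\eta}-W_{k\eta}=(\sqrt{1+2\eta}-1)W_{k\eta}-\sum_{j\le k}H_j^{1/2}\gamma_j .
\]
Consider increments between grid points at distance at most $2$. Those of the
first term are uniformly $\OP(\eta\sqrt{\log n})$, by (i) applied to $W$.
Conditionally on $N$, those of the second term are centered Gaussian, with
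covariance of norm at most $(2/\eta)\cdot4\eta^2=8\eta$ on $E$. There are $O(n^4)$
of them, so they are uniformly $\OP(\sqrt{\eta\log n})$. By (i), rounding to the
grid costs at most a constant times
$\osc_\eta N+\osc_\eta W=\OP(\sqrt{\eta\log n})$. The claim follows, because
$\sqrt{\eta\log n}=o(\log^{-1/2}n)$.
\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Lemma \ref{lem:score} and Theorem \ref{th:bahadur}}

In Case 2 we use the following observation twice. If a stationary integrable
sequence satisfies $y_i=\sum_j\beta_jy_{i-j}$, then
$\IE|y_0|\le(\sum_j\beta_j)\IE|y_0|$, and so it vanishes.

\begin{proof}[Proof of Lemma \ref{lem:score}]
Evaluate all functions at $(\tilde Z_i(t),\theta(t))$. In Case 1,
$(y-\mu)/\sigma=\zeta_i$. In Case 2, the observation shows that $v$ is the squared
volatility of the stationary process. So $S/v=\zeta_i^2$ in both cases.
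Differentiating $\ell$ gives $\nabla\ell=-D\xi_i$. Here $D$ is
$\sF_{i-1}$-measurable, and it is bounded in $L^4$ because
$D\in\sH_{\kappa/2}$ and $2\kappa<r$. The scores are therefore martingale
differences, which gives the formula for $\Lambda$. Differentiating again and
using $\IE\xi_i=0$ gives the formula for $V$. Both are Lipschitz by Lemma
\ref{lem:avg}.
\end{proof}

By Doob's inequality, it follows that
\begin{equation}\label{eq:doob}
 \max_{k\le n}\Big|\sum_{i\le k}h_i\Big|=\OP(\sqrt n).
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:bahadur}]
\emph{Step 1: identification.} Let $L(t,\theta)=\IE\ell(\tilde Z_0(t),\theta)$.
Write $\mu,v$ for the values at $\theta\in\Theta$, and $\mu_*,v_*$ for those at
$\theta(t)$. Then
\[
 2\{L(t,\theta)-L(t,\theta(t))\}
 =\IE\Big[\frac{(\mu-\mu_*)^2}{v}+\frac{v_*}{v}-1-\log\frac{v_*}{v}\Big]\ge0 ,
\]
with equality only if $\mu=\mu_*$ and $v=v_*$ almost surely. Suppose that equality
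holds, and put $e=\theta-\theta(t)$. We claim that
$e\tran\nabla\mu_*=e\tran\nabla v_*=0$. In Case 1 this follows from linearity in
$\theta$. In Case 2, the recursion at time $i$ reads $v_i=\theta\tran\chi_i$, with
\[
 \chi_i=(1,\tilde Y_{i-1}(t),\ldots,\tilde Y_{i-m}(t),v_{i-1},\ldots,v_{i-l})\tran .
\]
By stationarity, $v_i$ and $\chi_i$ are the same at both parameters, so
$e\tran\chi_i=0$. Differentiating the recursion at $\theta(t)$ now gives
$e\tran\nabla v_i=\sum_j\beta_j(t)\,e\tran\nabla v_{i-j}$, and the observation
above proves the claim. By \eqref{eq:VL}, $e\tran V(t)e=0$. Since $V(t)$ is
positive definite, $e=0$.

\emph{Step 2: consistency.} By \eqref{eq:local},
\begin{equation}\label{eq:env}
 \sum_iK_i\,w(Z_i^c)^\kappa=\OP(1).
\end{equation}
Since $\ell\in\sH_\kappa$, we get
$|L_n(t,\theta,\theta')-L_n(t,\vartheta,0)|\le(|\theta-\vartheta|+b)\OP(1)$,
uniformly in $\theta,\vartheta\in\Theta$ and $\theta'\in\Theta'$. For each fixed
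$\vartheta$, \eqref{eq:local} gives $L_n(t,\vartheta,0)=L(t,\vartheta)+\oP(1)$.
Since $\Theta$ is compact and $L$ is Lipschitz,
$\sup_{t,\theta,\theta'}|L_n(t,\theta,\theta')-L(t,\theta)|=\oP(1)$. By Step 1,
$L(t,\theta)-L(t,\theta(t))$ has a positive minimum on the compact set
$\{(t,\theta):|\theta-\theta(t)|\ge\iota\}$ for every $\iota>0$. Hence
$\|\hat\theta-\theta\|_{\sT}=\oP(1)$.

\emph{Step 3: expansion.} Put
\[
 \delta_0=\hat\theta(t)-\theta(t),\qquad\delta_1=b\{\hat\theta'(t)-\theta'(t)\},\qquad
 \delta=|\delta_0|+|\delta_1| .
\]
Since $\Theta'$ is bounded, $\delta_1=O(b)$, and so $\delta=\oP(1)$. For
$|u_i|\le1$, the fitted parameter $\hat\theta(t)+bu_i\hat\theta'(t)$ lies in
$\Theta^+$ and equals $\theta(i/n)+e_i$, where
\[
 e_i=\delta_0+u_i\delta_1-\tfrac12b^2u_i^2\theta''(t)+O(b^3).
\]
Since $\nabla^2\ell\in\sH_\kappa$,
\[
 \nabla\ell(Z_i^c,\theta(i/n)+e_i)=\nabla\ell(Z_i^c,\theta(i/n))
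 +\nabla^2\ell(Z_i^c,\theta(i/n))\,e_i+O\big(w(Z_i^c)^\kappa|e_i|^2\big).
\]
For $j=0,1$, multiply by $K_iu_i^j$, sum over $i$, and call the result $G_j$. Apply
the first part of \eqref{eq:partial} to the first term on the right,
\eqref{eq:local} to the second, and \eqref{eq:env} to the remainders. Since
$\mu_{K,0}=1$ and $\mu_{K,1}=\mu_{K,3}=0$, we obtain
\begin{equation}\label{eq:G}
 G_0=U(t)+V(t)\Delta(t)+R_0,\qquad
 G_1=\sum_iK_iu_ih_i+\mu_{K,2}V(t)\delta_1+R_1,
\end{equation}
where
\begin{equation}\label{eq:R}
 |R_0|+|R_1|\le\OP(1)\big\{(\varepsilon_n+\delta)(\delta+b^2)+(nb)^{-1}\big\}.
\end{equation}

\emph{Step 4: optimality.} At the minimizer, the gradients of $L_n$ in $\theta$ and
$\theta'$ are $G_0$ and $bG_1$. With probability tending to one, $\hat\theta(t)$
is interior to $\Theta$ for all $t\in\sT_n$, and then $G_0=0$. The fitted slope
need not be interior. However, $\Theta'$ is convex and contains $\theta'(t)$, so
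$\delta_1\tran G_1\le0$.

By \eqref{eq:abel} and \eqref{eq:doob}, both $U(t)$ and $\sum_iK_iu_ih_i$ are
$\OP(\omega_n)$. Since $V$ is uniformly positive definite, the two optimality
conditions and \eqref{eq:G} give
\[
 \delta\le\OP(\omega_n+b^2)+c(|R_0|+|R_1|)\le\OP(\omega_n+b^2)+\oP(1)\,\delta .
\]
Hence $\delta=\OP(\omega_n+b^2)=\OP(\varepsilon_n)$. Using this bound, the bound
$\delta_1=O(b)$ and the identity $b\omega_n=n^{-1/2}$, we get
\[
 \varepsilon_n|\delta_1|=b|\delta_1|+\omega_n|\delta_1|=\OP(n^{-1/2}+b^3).
\]
Also $|\delta_0|\le|\Delta(t)|+cb^2$ and
$\varepsilon_nb^2+(nb)^{-1}=O(n^{-1/2}+b^3)$. Inserting these bounds in
\eqref{eq:R} and using $G_0=0$ yields
\[
 \|V\Delta+U\|_{\sT}\le\OP(\varepsilon_n)\|\Delta\|_{\sT}+\OP(n^{-1/2}+b^3).
\]
Finally, $\|\Delta\|_{\sT}\le c\|U\|_{\sT}+c\|V\Delta+U\|_{\sT}$ and
$\varepsilon_n\to0$. So the same bound holds with $\|U\|_{\sT}$ in place of
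$\|\Delta\|_{\sT}$.
\end{proof}

\subsection{Proof of Theorem \ref{th:scb}}

We use the following classical result on Gaussian processes. See \cite{BR} for
$s=1$, and Lindgren \cite{Lind} and Tan and Hashorva \cite[Theorem 3.1]{TH} for
general $s$. It is obtained from the last reference by rescaling time and
inserting the Pickands constant $H_2=\pi^{-1/2}$.

\begin{lemma}\label{lem:gumbel}
Let $X$ be a continuous $\IR^s$-valued process whose coordinates are independent
centered stationary Gaussian processes with covariance function $\varrho$. Suppose
that $\varrho(u)=1-\lambda_2u^2/2+o(u^2)$ as $u\to0$ with $\lambda_2>0$, that
$\varrho(u)<1$ for $u\ne0$, and that $\varrho(u)\log u\to0$ as $u\to\infty$.
Define $B(T)$ as in \eqref{eq:BK}, with $\sqrt{\lambda_2/\pi}/\Gamma(s/2)$ in place
of $C_K$. Then, as $T\to\infty$,
\[
 \IP\Big(\sup_{0\le\tau\le T}|X_\tau|-B(T)\le\frac{u}{\sqrt{2\log T}}\Big)\to\exp(-2e^{-u}).
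\]
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:scb}]
Since $\alpha_{exp}<1/2$, we may assume that $q\le8$. By \eqref{eq:bw},
$n^{-\alpha_{exp}}\le b\le n^{-1/7}$ for large $n$, and
\begin{equation}\label{eq:rates}
 \varepsilon_n\log n\to0,\qquad n^{-1/2}+b^3=o\big((nb\log n)^{-1/2}\big),\qquad
 \frac{n^{4/q}}{nb}=o(\log^{-4}n).
\end{equation}
In Steps 1 and 2, $A(\cdot)$ is any Lipschitz matrix function on $[0,1]$ with $d$
columns, and $A_i=A(i/n)$.

\emph{Step 1: embedding.} The claim concerns only the law of the data. We may
therefore take $\zeta_i$, $i\ge1$, to be a quantile transform of $B_i-B_{i-1}$,
where $B$ is a real Brownian motion independent of $\sF_0$. Let $(\sB_u)_{u\ge0}$
be the augmented filtration generated by $\sF_0$ and $B$. Define the martingale
\[
 N_\tau=(nb)^{-1/2}\,\IE\Big[\sum_{i=1}^nA_ih_i\,\Big|\,\sB_{nb\tau}\Big],\qquad0\le\tau\le T .
\]
By Lemma \ref{lem:score}, $N_{k/(nb)}=(nb)^{-1/2}\sum_{i\le k}A_ih_i$. For
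$u=nb\tau\in[i-1,i]$, the only term that varies is $-A_iD_i\IE[\xi_i|\sB_u]$.
Martingales of a Brownian filtration have continuous versions, so we may take $N$
continuous.

Let $Q_i$ be $nb$ times the increment of $\langle N\rangle$ over
$[(i-1)/(nb),i/(nb)]$. Then
\[
 \IE[Q_i|\sB_{i-1}]=A_iD_i\Omega D_i\tran A_i\tran,\qquad
 \|Q_i\|_{q/4}\le c\|h_i\|_{q/2}^2\le c\|D_i\|_4^2\|\xi_i\|_{q/2}^2\le c,
\]
by the Burkholder--Davis--Gundy and Doob inequalities and the independence of
$D_i$ and $\xi_i$. In particular, $\max_i|Q_i|=\OP(n^{4/q})$. Since $1<q/4\le2$,
Burkholder's inequality shows that the maximal partial sum of the martingale
differences $Q_i-\IE[Q_i|\sB_{i-1}]$ is $\OP(n^{4/q})$. By \eqref{eq:partial} for
$g=D\Omega D\tran$ and by \eqref{eq:abel}, the maximal partial sum of
$A_i\{D_i\Omega D_i\tran-\Lambda(i/n)\}A_i\tran$ is $\OP(\sqrt n)$, which is also
$\OP(n^{4/q})$. Dividing by $nb$ and using \eqref{eq:rates}, we obtain
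\begin{equation}\label{eq:bracket}
 \sup_{\tau\le T}\Big|\langle N\rangle_\tau-\int_0^\tau(A\Lambda A\tran)(bu)\,du\Big|
 =\oP(\log^{-4}n).
\end{equation}
Lemma \ref{lem:coupling}(i), with $\eta=1$ and with $\eta=\log^{-4}n\ge1/(nb)$, now
gives
\begin{equation}\label{eq:osc}
 \osc_1N=\OP(\log^{1/2}n),\qquad\osc_{1/(nb)}N=\OP(\log^{-3/2}n).
\end{equation}

\emph{Step 2: the smoothed score as a functional of $N$.} For the weights
$K_i\{A(t)-A_i\}$, the first factor in \eqref{eq:abel} is $O(1/n)$. So
\eqref{eq:doob} gives
\begin{equation}\label{eq:freeze}
 A(t)U(t)=\sum_iK_iA_ih_i+\OP(n^{-1/2}).
\end{equation}
For $1\le\tau\le T-1$ define $Jf(\tau)=-\int_{-1}^1K'(u)f_{\tau+u}\,du$. Since
$\int K'=0$, we have $|Jf|\le c\osc_1f$. The identity
$K(u_i)=-\int_{-1}^1K'(u)\mathbf 1\{u_i\le u\}\,du$ shows that
\[
 \sqrt{nb}\sum_iK_iA_ih_i=JN^\circ(t/b),\qquad\text{where }
 N^\circ_\tau=N_{\lfloor nb\tau\rfloor/(nb)} .
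\]
By \eqref{eq:freeze} and the second bound in \eqref{eq:osc},
\begin{equation}\label{eq:J}
 \sqrt{nb}\,A(t)U(t)=JN(t/b)+\oP(\log^{-1/2}n).
\end{equation}

\emph{Step 3: conclusion.} First take $A=I_d$. Then \eqref{eq:J} and
\eqref{eq:osc} give $\|U\|_{\sT}=\OP(\sqrt{\log n/(nb)})$. By Theorem
\ref{th:bahadur} and \eqref{eq:rates},
\begin{equation}\label{eq:lin}
 \sqrt{nb}\,\|V\Delta+U\|_{\sT}=\oP(\log^{-1/2}n).
\end{equation}
Next take $A=-\Sigma_C^{-1}C\tran V^{-1}$. This function is Lipschitz by Lemma
\ref{lem:score}, and $A\Lambda A\tran=I_s$. By \eqref{eq:bracket}, Lemma
\ref{lem:coupling}(ii) applies. Together with \eqref{eq:J} and \eqref{eq:lin} it
gives, uniformly in $t\in\sT_n$,
\begin{equation}\label{eq:final}
 \sqrt{nb}\,\Sigma_C(t)^{-1}C\tran\Delta(t)=JW(t/b)+\oP(\log^{-1/2}n).
\end{equation}

Integration by parts gives $JW(\tau)=\int K(u-\tau)\,dW_u$. So the coordinates of
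$JW/\sigma_{K,0}$ are independent stationary Gaussian processes, and their
covariance function satisfies
\[
 1-\varrho(u)=\frac1{2\sigma_{K,0}^2}\int\{K(x+u)-K(x)\}^2dx .
\]
Thus $\varrho(u)<1$ for $u\neq0$, and $\varrho(u)=0$ for $|u|\ge2$. Since $K$ is
Lipschitz on $\IR$, dominated convergence gives the expansion required in Lemma
\ref{lem:gumbel}, with $\lambda_2=\int|K'|^2/\sigma_{K,0}^2$. The variable $t/b$
ranges over an interval of length $T-2$, and $B_K(T-2)-B_K(T)=O(1/T)$. Since
$\log T\le\log n$, the error in \eqref{eq:final} is $\oP(\log^{-1/2}T)$. Hence
\eqref{eq:scb} follows from Lemma \ref{lem:gumbel}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:nec}}

\begin{proof}
Put $x_n=\sqrt{nb\log n}$. If \eqref{eq:scb} holds for $C=I_d$, then
$\|\Delta\|_{\sT}=\OP(x_n/(nb))$. By Theorem \ref{th:bahadur},
$\|U\|_{\sT}=\OP(x_n/(nb))$ as well.

Let $a(t)$ be $\theta(t)$ with the $\alpha_j$ set to zero in Case 1, and with the
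$\beta_j$ set to zero in Case 2. The function $v$ is linear in the remaining
coordinates, and $\mu$ does not depend on them. So at $\theta(t)$ we have
$a(t)\tran\nabla v=v$ and $a(t)\tran\nabla\mu=0$, and Lemma \ref{lem:score} gives
$2a(i/n)\tran h_i=1-\zeta_i^2$. Apply \eqref{eq:freeze} with $A=2a\tran$; its proof
used only \eqref{eq:abel} and \eqref{eq:doob}. Subtracting an independent copy
$(\zeta_i')$ of the innovations, we get
\[
 \sup_{t\in\sT_n}\Big|\sum_iK(u_i)(\zeta_i^2-\zeta_i'^2)\Big|=\OP(x_n).
\]

The summands are independent symmetric random elements $f_i$ of the space of
continuous functions on $\sT_n$. L\'evy's inequality \cite[Proposition 2.3]{LT}
states that $\IP(\max_i\|f_i\|_{\sT}>x)\le2\IP(\|\sum_if_i\|_{\sT}>x)$. For the at
least $n/2$ indices with $i/n\in[2b,1-2b]$, we have
$\|f_i\|_{\sT}=|\zeta_i^2-\zeta_i'^2|\max K$. So for a large constant $c$, the
probability $p_n=\IP(|\zeta_0^2-\zeta_0'^2|>cx_n)$ satisfies
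$(1-p_n)^{n/2}\ge1/2$, that is, $p_n=O(1/n)$. Since
$x_n=n^{(1-\alpha)/2}\sqrt{\log n}$, the variable $|\zeta_0^2-\zeta_0'^2|$ has
finite moments of all positive orders less than $2/(1-\alpha)$. By Fubini's
theorem, so has $\zeta_0^2$.
\end{proof}

\end{document}
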